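# The Optimality of Packing and Cracking

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study partisan gerrymandering when different groups of voters can swing in different directions. In the standard model with a single aggregate shock, cracking is never optimal, and each district contains at most two voter types. We show that group-specific shocks reverse this conclusion. We allow multidimensional voter types, non-linear swings, unequal turnout, and a broad class of correlated Gaussian shocks. When aggregate uncertainty is small enough relative to idiosyncratic uncertainty, the optimal plan is unique: it segregates a set of opponents and spreads everyone else over identical districts. Packing and cracking is thus exactly optimal. We also find the sharp boundary between pairing and cracking for a designer with minority support.

*JEL Classification:* C78, D72, D82

## 1. Introduction

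A party that draws a districting plan expects to live with it for several elections. Over that time, voters do not move in lockstep: one group may drift toward the party while another drifts away. The conventional advice to such a party is to pack its opponents into a few districts and crack the remaining voters evenly across the rest.

The leading theories of gerrymandering reject this advice. Friedman and Holden (2008) prove that cracking is never optimal. Kolotilin and Wolitzky (2023, 2026; henceforth KW) show that every district in an optimal plan contains at most two voter types, with more extreme pairs in stronger districts. KW estimate that aggregate uncertainty is small relative to idiosyncratic uncertainty, and they recover pack-and-crack as an approximation in that case. Both theories assume that one shock moves all voters. KW find a departure from this assumption in their data, attribute it largely to a shift among Hispanic voters, and leave such shocks for future work.

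This paper studies the gerrymanderer's problem with many shocks. We add to the common shock a group-specific shock of relative size $\delta$. As in KW, $\gamma$ measures idiosyncratic uncertainty relative to aggregate uncertainty.

Our main result (Theorem 1) is that, for every $\delta>0$ and all sufficiently large $\gamma$, the optimal plan is unique and takes a *pack-and-pool* form. Some opponents are segregated by type, and all other voters are placed in identical districts. The required $\gamma$ depends on the distribution of voters only through the total margin of the designer's supporters.

We then ask how large the group-specific shocks must be. If the designer has majority support, $\delta$ of order $1/\gamma$ suffices. The same order generically suffices for cracking when the number of districts is fixed, as in Friedman and Holden. For a minority designer in KW's setting, there is a sharp transition (Theorem 2). Pack-and-pool is uniquely optimal when $2\delta^2\ln\gamma$ is asymptotically above a constant that we identify, and is suboptimal when it is below. Finally, for fixed $\delta>0$, the loss from pairing is of the same order as the entire cost of aggregate uncertainty.

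The reason is diversification. With one shock, the risk in a district is the average of its voters' risks, so splitting a pool into unlike districts creates no risk. The designer can then profit by sorting voters according to how much they swing. With many shocks, splitting a pool raises average risk. This hurts in districts that he expects to win and helps in districts that he expects to lose.

The technical core of the paper shows that the probability of winning is strictly concave in a district's composition at all safe districts, and strictly convex at all hopeless ones. This must hold in infinitely many directions, including at districts that tie only after a very unlikely shock, where the model cannot be linearized.

### 1.1. Related Literature

Owen and Grofman (1988) obtain packing and cracking with two voter types. Gul and Pesendorfer (2010) show that pack-and-pool, which they call $p$-segregation, is optimal when only a district's mean type matters. Pooling and pairing are then payoff-equivalent, and KW show that the natural non-linearity breaks the tie in favor of pairing. We keep this non-linearity and obtain pooling as the unique optimum. Bouton et al. (2024) study unequal turnout.

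We use KW's formulation of districting as a persuasion problem (Kamenica and Gentzkow 2011). Kolotilin, Corrao, and Wolitzky (2025) develop the theory behind pairing, which rests on a one-dimensional first-order condition. Our proof of Theorem 2 verifies optimality with prices, as in that paper and in Dworczak and Kolotilin (2024).

Our curvature result is related to the convexity of chance constraints at high probability levels (Kataoka 1963; Henrion and Strugarek 2008). Our assumption on shocks borrows from work on reproducing kernel algebras (Das and Giannakis 2019) and norm-controlled inversion (Gröchenig and Klotz 2012).

### 1.2. Outline

Section 2 sets up the model, and Section 3 treats two benchmarks. Section 4 gives the main results. Section 5 draws implications, and Section 6 lists open questions. Proofs are in the appendix.

## 2. Model

**Voters and Vote Shares.** Voter types $s$ lie in a compact metric space $S$ and have distribution $F$. A type may record demographics, location, or voting history. It determines partisanship $\theta(s)$ and turnout $w(s)>0$, both continuous.

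A voter who turns out supports the designer iff $\theta(s)-r(s)-t\ge0$. Her taste shock $t$ has a continuous, strictly increasing distribution function $Q$ with $Q(0)=1/2$. Writing $\psi=2Q-1$, the designer's margin per type-$s$ voter is
$$V(s)=w(s)\,\psi\big(\theta(s)-r(s)\big),\qquad r(s)=\frac{Z+\delta W(s)}{\gamma}.$$
Here $Z$ is standard normal, $W$ is an independent centered Gaussian field with continuous paths and covariance $K(s,s')$, and $\delta\in[0,1]$. KW's additive model with a normal aggregate shock is the case $\delta=0$, $\theta(s)=s$, $w=1$.

Let $a=w\psi(\theta)$ be the baseline margin and $b=w\psi'(\theta)$ the baseline swing. For a finite signed measure $h$, write $\langle f,h\rangle=\int f\,dh$, $a_h=\langle a,h\rangle$, and $b_h=\langle b,h\rangle$. *Supporters* are types with $a>0$. Their total margin is $\alpha(F)=\int\max\{a,0\}\,dF$.

**Districting Plans.** A district is a distribution $P\in\Delta S$. A plan is a distribution $\mathcal H$ over districts with $\int P\,d\mathcal H=F$. A *segregated* district is a point mass $e_s$. A plan is *pack-and-pool* if, for some nonzero $\nu$ with $0\le\nu\le F$, the voters in $\nu$ are placed in identical districts $\nu/\nu(S)$ and all other voters are segregated.

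**Designer's Problem.** The designer maximizes his expected seat share
$$\int U(P)\,d\mathcal H(P),\qquad\text{where } U(P)=\Pr\big(\langle V,P\rangle\ge0\big).$$
The *strength* $z(P)$ of a district is the value of $Z$ at which it ties when $W=0$:
$$\langle w\psi(\theta-z(P)/\gamma),P\rangle=0.$$
Each set $\{P:z(P)\ge x\}$ is defined by a linear inequality, so it is convex.

## 3. Benchmark Cases

### 3.1. One Shock: Pairing

Call the electorate a *one-dimensional minority* if $S=[\underline s,\overline s]$, $\theta(s)=s$, $w=1$, $F$ has a continuous positive density, and $a_F<0<\overline s$. Define $s^*<0$ by $\int_{s^*}^{\overline s}a\,dF=0$. Let $m$ be the mass of types above $s^*$, and let $\bar P$ be their conditional distribution.

Without aggregate uncertainty, the maximal seat share is $m$. A plan attains it iff it divides the types above $s^*$ among themselves into districts with $a_P=0$ (KW 2023, Proposition 2). With one shock and a strictly log-concave taste density, every optimal plan has at most two types per district, however large $\gamma$ is (KW 2023, Proposition 6).

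### 3.2. Many Shocks and Linear Swing

Suppose in this subsection that $V$ is itself a continuous Gaussian field with mean $a$. Let $\sigma(P)$ be the standard deviation of $\langle V,P\rangle$, and let $\zeta=a_P/\sigma(P)$. Then $U=\Phi(\zeta)$, where $\Phi$ and $\phi$ denote the standard normal distribution and density. Along any line $P+xh$, the product $\zeta\sigma$ is affine in $x$. Hence, with dots denoting derivatives in $x$,
$$U''=-\phi(\zeta)\left[\zeta\dot\zeta^2+2\dot\zeta\frac{\dot\sigma}{\sigma}+\zeta\frac{\ddot\sigma}{\sigma}\right].\tag{1}$$

The first term reflects diminishing returns to safety. The second reflects the gain from giving more safety to the district that swings less. The third reflects diversification. With one common shock, $\sigma$ is linear and the third term vanishes. The bracket then takes both signs whenever $\dot\zeta$ and $\dot\sigma$ can be varied independently.

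**Proposition 1.** *Let $V(s)=a(s)+\sigma_0Z+\xi(s)$, where $\xi$ is a continuous centered Gaussian field independent of $Z$. Suppose that $\operatorname{Var}\xi(s)\le\kappa^2\sigma_0^2$ for all $s$, and $\operatorname{Var}\langle\xi,h\rangle>0$ for all $h\ne0$. If*
$$\frac{\alpha(F)}{\sigma_0\sqrt{1+\kappa^2}}>\kappa+\frac1{\phi(\kappa)},$$
*then the optimal plan is unique and is pack-and-pool.*

For a rough sense of scale, KW (2023) estimate $\gamma\approx14.75$ and a type distribution with mean near $0$ and standard deviation $0.63$. Treating their type as a normally distributed margin, and $1/\gamma$ as the standard deviation of its shock, puts the left side near $3.7$. The condition then holds for $\kappa\le0.6$.

## 4. General Analysis

We return to the non-linear model and maintain two assumptions.

### 4.1. Rich Shocks and Curvature

**Assumption 1.** The taste shock is the sum of a non-degenerate normal variable and an arbitrary independent variable.

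This includes the normal specification that KW estimate. It requires neither symmetry nor log-concavity.

Let $\mathcal K$ be the reproducing kernel Hilbert space of $K$. Informally, it is the space of patterns in which $W$ can move the electorate. For a signed measure $h$, let
$$\|h\|=\sqrt{\operatorname{Var}\langle W,h\rangle}=\sup\{\langle f,h\rangle:\|f\|_{\mathcal K}\le1\}.$$

**Assumption 2 (Rich Shocks).** The space $\mathcal K$ separates points and contains $1$, $\theta$, $w$, and $s\mapsto K(s,s)$. Moreover, for some constant $C$:

1. the kernel $CK(s,s')-K(s,s')^2$ is positive semidefinite;
2. $\|f^2\|_{\mathcal K}\le C\|f\|_\infty\|f\|_{\mathcal K}$ for all $f\in\mathcal K$.

Roughly, if shocks can load on two characteristics, they can also load on their interaction. There are three leading examples.

* **Finitely many types.** Any nonsingular $K$ qualifies, since $\mathcal K=\mathbb R^S$. After rescaling $\gamma$, this covers every nonsingular centered normal distribution of $(r(s))_{s\in S}$.
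* **Continuous types.** Let $S$ be a cube in $\mathbb R^d$, let $\theta$ and $w$ be smooth, and let $K(s,s')=e^{-|s-s'|}$. More generally, let $W$ be a Matérn field, with spectral density $(1+|\omega|^2)^{-p}$ for some $p>d/2$. Then $\mathcal K$ is the Sobolev space $H^p$. Condition 1 holds because the spectral density dominates a multiple of its self-convolution. Condition 2 is Moser's product inequality.
* **Additional factors.** One may add to any qualifying $W$ finitely many independent normal factors with loadings in $\mathcal K$. This only replaces the norm by an equivalent one.

Write $U''(P;h)$ for the second derivative of $x\mapsto U(P+xh)$ at $0$.

**Proposition 2.** *There is a constant $C_0$, depending only on $(S,\theta,w,Q,K)$, such that for all $\gamma>0$, $\delta\in(0,1]$, and districts $P\ne P'$,*
$$U''(P;P'-P)<0\ \text{ if } z(P)\ge C_0/\delta,\qquad U''(P;P'-P)>0\ \text{ if } z(P)\le-C_0/\delta.$$

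The proof conditions on a tie. When a safe district ties, the common shock is almost certainly very adverse, so the designer is locally risk-averse. Even conditional on a tie, every change in the district's composition exposes him to some group-specific risk. Together these facts outweigh the gain from sorting.

### 4.2. Pack-and-Pool Districting

The following is our main result.

**Theorem 1.** *There is a constant $C$, depending only on $(S,\theta,w,Q,K)$, such that for every $F$ and every $\delta\in(0,1]$, if*
$$\gamma\,\alpha(F)\ge e^{C/\delta^2},$$
*then the optimal plan is unique and is pack-and-pool. The pool $P$ contains all supporters. Let $\pi$ be the density of its margin at zero. Then $F$-almost every type $s$ is entirely pooled if*
$$U(P)+\pi\,\mathbb E\big[V(s)\mid\langle V,P\rangle=0\big]>U(e_s),\tag{2}$$
*and is entirely segregated if the reverse strict inequality holds.*

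By Proposition 2, the designer merges safe districts and breaks up hopeless ones. It remains to rule out districts in between. A few extra supporters would make such a district safe, and shrinking the whole plan slightly frees enough supporters at a lower cost in seats.

In two cases, much smaller group-specific shocks suffice. For a given number of districts $n$, let
$$A_j=\max\{a_\nu:0\le\nu\le F,\ \nu(S)=j/n\}.$$

**Proposition 3.** *Fix $F$. Each of the following holds whenever $\gamma\delta$ exceeds a constant independent of $\gamma$ and $\delta$.*

1. *If $a_F>0$, the unique optimal plan makes all districts identical.*
2. *Suppose the designer must create $n$ equipopulous districts. Suppose that $A_1,\dots,A_n$ are nonzero and that exactly $k$ of them are positive. Then every optimal plan has exactly $k$ districts with $U>1/2$, and these districts are identical.*

Thus the no-cracking conclusion of Friedman and Holden can be overturned by shocks that account for a vanishing share of aggregate variance.

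### 4.3. Should Favorable Voters be Paired or Pooled?

Consider a one-dimensional minority. For a district $P$, let $\tau(P)=b_P/b_{\bar P}$ be its relative swing, and let $P^b=bP/b_P$ be the distribution of its swing voters. Define
$$\Lambda^*=\sup\left\{\frac{2\big(\ln\tau(P)-1+1/\tau(P)\big)}{\|P^b-\bar P^b\|^2}:\ P\in\Delta[s^*,\overline s],\ a_P=0,\ P\ne\bar P\right\}.$$
The numerator measures the gain from sorting $P$ out of the pool. The denominator measures the diversification lost.

**Theorem 2.** *Consider a one-dimensional minority, and suppose that $\mathcal K=H^1$ with an equivalent norm, as when $K(s,s')=e^{-|s-s'|}$. Then $0<\Lambda^*<\infty$. Let $\gamma\to\infty$ and $2\delta^2\ln\gamma\to\Lambda<\infty$.*

1. *If $\Lambda>\Lambda^*$, then eventually the optimal plan is unique and is pack-and-pool.*
2. *If $\Lambda<\Lambda^*$, then eventually no pack-and-pool plan is optimal.*

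A minority designer pays for safety with seats, so he buys a cushion of only about $\sqrt{2\ln\gamma}$ standard deviations. Theorem 2 compares this cushion with $1/\delta$. It also shows that the exponential dependence on $1/\delta^2$ in Theorem 1 cannot be improved.

Our last result measures what is at stake. From now on, let $\sigma(P)^2=b_P^2+\delta^2\|bP\|^2$.

**Proposition 4.** *Consider a one-dimensional minority and fix $\delta>0$. As $\gamma\to\infty$, the optimal seat share is*
$$m-(1+o(1))\,\frac{m\,\sigma(\bar P)}{|a(s^*)|}\,\frac{\sqrt{2\ln\gamma}}{\gamma}.$$
*There is $c>0$ such that, for large $\gamma$, every plan with at most two types per district falls short of the optimum by at least $c\sqrt{\ln\gamma}/\gamma$.*

## 5. Discussion: Who Is Packed?

By (2), a voter's value depends on how she votes *in the event that the cracked districts are tied*. In the linear benchmark, this conditional margin is
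$$a(s)-\frac{\operatorname{Cov}(V(s),\langle V,P\rangle)}{\operatorname{Var}\langle V,P\rangle}\,a_P.$$
Between two equally hostile and equally volatile groups, the designer first packs the one that moves more closely with his coalition. A purely partisan designer may therefore treat two demographic groups differently even though their expected votes are the same.

The results also suggest a way to tell the models apart. With one shock, the designer's stronger districts are more polarized. Under Theorem 1, each pooled group has the same population share in all of his districts.

## 6. Conclusion

With rich group-specific shocks and small aggregate uncertainty, packing and cracking is the exact and unique solution to the gerrymanderer's problem.

Several questions remain. We have not estimated $\delta$ or $K$, and the constant in Theorem 1 is not explicit, so we do not determine which regime a given state is in. Assumption 2 excludes models with a continuum of types and only finitely many factors. Finally, if shocks are statewide, identical districts are won and lost together. A designer who is risk-averse over seats may therefore depart from pack-and-pool.

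# Appendix: Proofs

Let $F_+$ be the restriction of $F$ to supporters. For a positive measure $\nu$, let $\hat U(\nu)=\nu(S)U(\nu/\nu(S))$, with $\hat U(0)=0$. Define
$$\ell_P(s)=U(P)+U'(P;e_s-P).$$
At any positive multiple of $P$, the derivative of $\hat U$ in direction $h$ is $\langle\ell_P,h\rangle$.

## A. Proofs for Section 3

**Lemma 1.** *Let $U$ be weakly continuous on $\Delta S$ and twice continuously differentiable along segments. Suppose that, for all $P'\neq P$, $U''(P;P'-P)$ is negative when $P$ lies in a closed convex set $\mathcal C$ and positive when $P$ lies in a closed set $\mathcal D$.*

1. *An optimal plan exists. Every optimal plan uses at most one district in $\mathcal C$, and only segregated districts in $\mathcal D$.*
2. *Suppose also that $F_+\ne0$, that $e_s\notin\mathcal D$ for every supporter $s$, and that for some $x>0$,*
$$\hat U(P+xF_+)>U(P)+x\quad\text{for all }P\notin\mathcal C\cup\mathcal D.\tag{3}$$
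*Then the optimal plan is unique and is pack-and-pool, with all supporters in the pool.*

*Proof.* The set of plans is compact, so an optimum exists. By the strict Jensen inequality, replacing distinct districts in $\mathcal C$ by their average is profitable.

Take a countable family of continuous functions $f:S\to[0,1]$ that separates points. A non-degenerate $P\in\mathcal D$ can be profitably split into the two districts $P\pm y(f-\langle f,P\rangle)P$, for some such $f$ and some rational $y\in(0,1)$. For each $(f,y)$, the set of districts where this split is profitable is open, and it must be null under an optimal plan. This proves part 1.

Suppose an optimal plan has value $\Pi$ and puts mass $\mu>0$ outside $\mathcal C\cup\mathcal D$. Replace each such $P$ by the population $P+xF_+$, divided into identical districts. District the additional population $\mu x(F-F_+)$ arbitrarily. The total population is now $(1+\mu x)F$, and expected seats exceed $\Pi+\mu x\ge(1+\mu x)\Pi$. Rescaling gives a better plan, a contradiction.

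So every optimal plan is pack-and-pool and pools all supporters. A mixture of two optimal plans is optimal, so by part 1 they have the same pool $P$. Its mass must be $F(a>0)/P(a>0)$, and this determines the plan. ∎

**Proof of Proposition 1.** Let $h=P'-P\ne0$. Since $h(S)=0$, the variable $\langle V,h\rangle$ does not depend on $Z$. Its correlation $\rho$ with $\langle V,P\rangle$ therefore satisfies $\rho^2\le\kappa^2/(1+\kappa^2)$. Let $y>0$ be its standard deviation divided by $\sigma(P)$. The bracket in (1) equals
$$\zeta\dot\zeta^2+2\rho y\dot\zeta+\zeta(1-\rho^2)y^2,$$
which has the sign of $\zeta$ when $|\zeta|>\kappa$.

Let $\bar\sigma=\sigma_0\sqrt{1+\kappa^2}$. Choose $\kappa'>\kappa$ with $\alpha/\bar\sigma>\kappa'+1/\phi(\kappa')$. Set $\mathcal C=\{\zeta\ge\kappa'\}$, which is convex because $\sigma$ is convex, and $\mathcal D=\{\zeta\le-\kappa'\}$. When $|\zeta(P)|\le\kappa'$,
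$$\langle\ell_P,F_+\rangle\ge\frac{\phi(\zeta)}{\sigma(P)}\big(\alpha-|\zeta|\bar\sigma\big)\ge\phi(\kappa')\left(\frac{\alpha}{\bar\sigma}-\kappa'\right)>1.$$
By compactness, (3) holds for small $x$. Apply Lemma 1. ∎

## B. Proofs for Section 4

Write $\varepsilon=1/\gamma$. Positive constants $C$ and $c$ may change from line to line. Through the proof of Theorem 1, they depend only on $(S,\theta,w,Q,K)$.

### B.1. Preliminaries

We use four standard Gaussian facts (Janson 1997; Bogachev 1998).

* **(G1) Tails.** $\Pr(\|W\|_\infty>x)\le Ce^{-cx^2}$.
* **(G2) Hypercontractivity.** If $\xi$ is an $L^2$ limit of polynomials of degree at most $j$ in $W$, then $\|\xi\|_p\le p^{j/2}\|\xi\|_2$ for $p\ge2$.
* **(G3) Isoperimetry.** Enlarging a set of paths of probability $\Phi(x)$ by the $\mathcal K$-ball of radius $y$ gives a set of probability at least $\Phi(x+y)$.
* **(G4) Integration by parts.** For $k\in\mathcal K$, let $\partial$ denote the derivative along $W+xk$. There is a normal variable $I_k$ with $\partial I_k=\|k\|_{\mathcal K}^2$ such that $\mathbb E[\partial f]=\mathbb E[fI_k]$ whenever $f$ is smooth along $k$ and $f,\partial f\in L^2$.

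By Assumption 1, the characteristic function of $t$ has Gaussian decay, and its density is a mixture of translates of a normal density. Hence $\psi$ is entire, and on $\mathbb R$,
$$|\psi^{(n)}|\le C^{n+1}\sqrt{n!},\qquad\psi'(x)\ge ce^{-Cx^2}.\tag{4}$$

We have $\|f\|_\infty\le C\|f\|_{\mathcal K}$. Assumption 2(2) and polarization then give
$$\|fg\|_{\mathcal K}\le C\|f\|_{\mathcal K}\|g\|_{\mathcal K},\qquad\|fh\|\le C\|f\|_{\mathcal K}\|h\|.\tag{5}$$
By Stone–Weierstrass, $\mathcal K$ is dense in $C(S)$, so $\|h\|>0$ for $h\ne0$.

We also need a bound on inverses:
$$\text{if } f\ge c \text{ and } \|f\|_{\mathcal K}\le C,\text{ then } \|1/f\|_{\mathcal K}\le C'.\tag{6}$$
To see this, let $g=1-f/\|f\|_\infty$, whose supremum norm is bounded away from $1$. Assumption 2(2) gives $\|g^{2^j}\|_{\mathcal K}\le C^j\|g\|_{\mathcal K}\|g\|_\infty^{2^j-1}$. So the product $\prod_{j\ge0}(1+g^{2^j})=\|f\|_\infty/f$ converges in $\mathcal K$, with a uniform bound.

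Given $P$ and $W$, let $R$ be the value of $Z$ at which $P$ ties. Then $U(P)=\mathbb E\Phi(R)$, which is weakly continuous in $P$. By monotonicity, $R$ is $1$-Lipschitz in $W$ for the supremum norm. Thus, with $z=z(P)$,
$$|R-z|\le\|W\|_\infty,\qquad\varepsilon|z|\le\|\theta\|_\infty.\tag{7}$$
By (G1), $\mathbb E\phi(R)\ge ce^{-z^2}$, and for $x\ge0$,
$$z\ge x\ \Rightarrow\ 1-U(P)\le Ce^{-cx^2},\qquad z\le x\ \Rightarrow\ 1-U(P)\ge ce^{-x^2}.\tag{8}$$
Replacing $(\theta,\psi(\cdot))$ by $(-\theta,-\psi(-\,\cdot))$ turns $(U,z)$ into $(1-U,-z)$. So these bounds have mirror images.

Evaluate $V$ at $Z=R$. Let $\beta$ and $\beta_2$ be the same function with $\psi'$ and $\psi''$ in place of $\psi$. Put $B=\langle\beta,P\rangle$ and $X=\langle V,h\rangle$. Implicit differentiation along $P+xh$ gives
$$\dot R=\frac{X}{\varepsilon B},\qquad\ddot R=\frac{\varepsilon\langle\beta_2,P\rangle\dot R^2-2\langle\beta,h\rangle\dot R}{B},$$
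$$U'(P;h)=\mathbb E[\phi(R)\dot R],\qquad U''(P;h)=\mathbb E\big[\phi(R)(\ddot R-R\dot R^2)\big].\tag{9}$$
By (4) and (7), $1/B\le C\exp(C\varepsilon^2\|W\|_\infty^2)$. For small $\varepsilon$, this justifies differentiation under the expectation and the uses of (G4) below. With Cauchy–Schwarz, it also gives
$$|U'(P;h)|\le C\gamma e^{-cz^2}|h|(S).\tag{10}$$

The next lemma controls non-linear terms by $\|h\|$, which can be far smaller than the total variation $|h|(S)$.

**Lemma 2.** *For each signed measure $h$, there is a function $N$ of $W$ with $N\ge\max\{1,\|W\|_\infty\}$, $\Pr(N>y)\le Ce^{-cy^2}$, and $|\langle bW,h\rangle|\le CN\|h\|$, such that the following holds. For $\varepsilon\le c$, $x\in\mathbb R$, and $L=|x|+N$,*
$$\langle w\psi(\theta-\varepsilon(x+\delta W)),h\rangle=a_h-\varepsilon\langle b(x+\delta W),h\rangle+\mathcal E(x),$$
$$|\mathcal E(x)|+L|\mathcal E'(x)|\le C\varepsilon^2L^2e^{C\varepsilon^2L^2}\|h\|.$$

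*Proof.* Let $f_n=w\psi^{(n)}(\theta)$. Expanding $\psi^{(n)}$ at zero and using (4), (5), and $(n+i)!\le2^{n+i}n!\,i!$ gives $\|f_n\|_{\mathcal K}\le C^{n+1}\sqrt{n!}$. Let $\xi_{nj}=\langle f_nW^j,h\rangle$.

By Isserlis's formula, $\mathbb E[W(s)^jW(s')^j]$ is a sum of at most $(2j)^j$ terms of the form
$$K(s,s)^iK(s',s')^iK(s,s')^{j-2i}.$$
For every $l\ge0$, the kernel $C^{l+1}K-K^l$ is positive semidefinite, by $1\in\mathcal K$, Assumption 2(1), and the Schur product theorem. With (5), this gives
$$\|\xi_{nj}\|_2\le C^n\sqrt{n!}\,j^{j/2}\|h\|\quad\text{for }1\le j\le n.$$

Apply (G2) with $p=2(y^2+n)/j$. By Markov's inequality, $\Pr(|\xi_{nj}|>e^{j/2}\|\xi_{nj}\|_p)\le e^{-y^2-n}$. Summing over $(n,j)$ shows that, outside an event of probability at most $Ce^{-y^2}$,
$$|\xi_{nj}|\le C^n\sqrt{n!}\,(y+\sqrt n)^j\|h\|\quad\text{for all }n\ge1,\ 0\le j\le n.$$
Let $N$ be the least $y\ge\max\{1,\|W\|_\infty\}$ for which these bounds hold.

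The term of order $n$ in the Taylor series in $\varepsilon$ is $\frac{(-\varepsilon)^n}{n!}\sum_j\binom njx^{n-j}\delta^j\xi_{nj}$. Its modulus is at most
$$\frac{(C\varepsilon)^n(L+\sqrt n)^n}{\sqrt{n!}}\|h\|\le\left[\frac{(C\varepsilon L)^n}{\sqrt{n!}}+(C\varepsilon)^n\right]\|h\|.$$
Summing over $n\ge2$ bounds $\mathcal E$. The bound holds for complex $x$ as well, so Cauchy's estimate on a circle of radius $L$ bounds $\mathcal E'$. ∎

### B.2. Proof of Proposition 2

By symmetry, assume $z=z(P)\ge C_0/\delta$. Taking $C_0$ large makes $z$ large and, by (7), makes $\varepsilon$ small. Let $h=P'-P$. Define a tilted law by
$$\tilde{\mathbb E}f=\frac{\mathbb E[\phi(R)f]}{\mathbb E\phi(R)}.$$
In this proof, $f=\mathcal O(y)$ means that $(\tilde{\mathbb E}|f|^p)^{1/p}\le C_py$ for each fixed $p$, once $\varepsilon$ is small enough. Only finitely many values of $p$ are used.

*Step 1: Moment bounds.* Apply Lemma 2 at $x=R$, so that $L\le z+2N$. The tilted density is at most $Ce^{z^2}$, so $\tilde{\mathbb E}e^{cL^2}\le e^{Cz^2}$. By Jensen's inequality, $\tilde{\mathbb E}e^{yL^2}\le e^{Cyz^2}$ for $0\le y\le c$.

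Since $\varepsilon z\le C$, it follows that $L=\mathcal O(z)$ and $e^{C\varepsilon^2L^2}=\mathcal O(1)$. Hence, for every signed measure $g$,
$$1/B=\mathcal O(1),\qquad\langle\beta,g\rangle=\mathcal O(\|g\|),\qquad X=a_h+\mathcal O(\varepsilon z\|h\|).\tag{11}$$

We always have $\beta\le C$. For a large constant $C$, the event $G=\{L\le Cz\}$ has tilted probability at least $1/2$, and $\min_s\beta(s)\ge c$ on $G$. So $\bar\beta=\tilde{\mathbb E}\beta$ satisfies $\bar\beta\ge c$. By (11), $|\langle\bar\beta,g\rangle|\le C\|g\|$ for all $g$, which means that $\|\bar\beta\|_{\mathcal K}\le C$. By (6), $\|1/\bar\beta\|_{\mathcal K}\le C$.

*Step 2: A tie requires an adverse common shock.* We claim that, for a constant $\lambda>0$,
$$\tilde\Pr(R\le\lambda z)\le Ce^{-cz^2}.\tag{12}$$
Take $\lambda\le1/4$, and let $p_i=\Pr(R\le i\lambda z)$ for $i=1,2$. We may assume $p_1>0$. By (7) and (G1), $p_2=\Phi(-y)$ with $y\ge c_1z$. By (G3) and the Lipschitz property of $R$,
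$$p_1\le\Phi(-y-c_2\lambda z)\le p_2e^{-c_1c_2\lambda z^2}.$$
Here $c_1$ and $c_2$ do not depend on $\lambda$. Since $\mathbb E\phi(R)\ge\phi(2\lambda z)(p_2-p_1)$,
$$\tilde\Pr(R\le\lambda z)\le\frac{\phi(0)p_1}{\phi(2\lambda z)(p_2-p_1)}\le\frac{e^{2\lambda^2z^2}}{e^{c_1c_2\lambda z^2}-1}.$$
Choosing $\lambda\le c_1c_2/4$ proves (12).

*Step 3: A tie leaves risk in every direction.* We claim that
$$(\tilde{\mathbb E}X^2)^{1/2}\ge c\,\varepsilon\delta\|h\|.\tag{13}$$
The argument is of Cramér–Rao type. Fix $k\in\mathcal K$. By (G4), $\tilde{\mathbb E}[\partial f]=\tilde{\mathbb E}[f\Sigma]$, where $\Sigma=I_k+R\,\partial R$. Implicit differentiation gives
$$\partial R=-\delta\frac{\langle\beta k,P\rangle}{B},\qquad|\partial R|\le\|k\|_\infty,\qquad|\partial^2R|\le\frac{C\varepsilon\|k\|_\infty^2}{B}.$$
Using Step 1 and $\varepsilon z\le C$, we obtain
$$\tilde{\mathbb E}\Sigma^2=\tilde{\mathbb E}\,\partial\Sigma=\|k\|_{\mathcal K}^2+\tilde{\mathbb E}\big[(\partial R)^2+R\,\partial^2R\big]\le C\|k\|_{\mathcal K}^2.$$

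Define a continuous function $f$ and a signed measure $h_0$ by
$$f(s)=\tilde{\mathbb E}\left[\frac{\beta(s)}{\bar\beta(s)}\frac{\langle\beta,h\rangle}{B}\right],\qquad h_0=h-fP.$$
Since $\partial X=-\varepsilon\langle\beta(\partial R+\delta k),h\rangle$, we have $\tilde{\mathbb E}\,\partial X=-\varepsilon\delta\langle k,\bar\beta h_0\rangle$. This also equals $\tilde{\mathbb E}[X\Sigma]$. Applying Cauchy–Schwarz, taking the supremum over $\|k\|_{\mathcal K}\le1$, and using (5) gives
$$\varepsilon\delta\|h_0\|\le C\varepsilon\delta\|\bar\beta h_0\|\le C(\tilde{\mathbb E}X^2)^{1/2}.$$

It remains to show that $\|h\|\le C\|h_0\|$. Substitute $h=fP+h_0$ into the definition of $f$. By (11),
$$\left|f(s)-\tilde{\mathbb E}\left[\frac{\beta(s)}{\bar\beta(s)}J\right]\right|\le C\|h_0\|,\qquad\text{where }J=\frac{\langle\beta f,P\rangle}{B}\in[\min f,\max f].$$
Each $\beta(s)/\bar\beta(s)$ is a probability density with respect to the tilted law, and all of them dominate $c\mathbf 1_G$. Writing $\operatorname{osc}f=\max f-\min f$, it follows that
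$$\operatorname{osc}f\le(1-c/2)\operatorname{osc}f+C\|h_0\|.$$
So $\operatorname{osc}f\le C\|h_0\|$. Because $h(S)=0$, we also have $|\langle f,P\rangle|=|\langle1,h_0\rangle|\le C\|h_0\|$. Hence $\|f\|_\infty\le C\|h_0\|$, and
$$\|h\|\le\|h_0\|+C\|f\|_\infty\le C\|h_0\|.$$
This proves (13).

*Step 4: The sign of $U''$.* Let $A^2=\tilde{\mathbb E}\dot R^2$. Since $|X|\le C\varepsilon|\dot R|$, (13) gives
$$0<\|h\|\le CA/\delta\le CAz.$$
Then (11) yields $|a_h|\le C\varepsilon Az^2$, and hence $\dot R=\mathcal O(Az^2)$.

Let $R_1=R-\varepsilon\langle\beta_2,P\rangle/B$. By (9),
$$-\frac{U''(P;h)}{\mathbb E\phi(R)}=\tilde{\mathbb E}[R_1\dot R^2]+2\tilde{\mathbb E}\left[\dot R\,\frac{\langle\beta,h\rangle}{B}\right].$$
The second term is at most $CA\|h\|\le CA^2/\delta$ in absolute value.

By (11), (12), and Markov's inequality, the event $\{R_1<\lambda z/2\}$ has tilted probability at most $Cz^{-10}$. Also, $(\lambda z/2-R_1)\dot R^2=\mathcal O(A^2z^5)$. Applying Cauchy–Schwarz on this event shows that the first term is at least $(\lambda z/2-C)A^2$.

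The sum is therefore at least $(\lambda z/2-C/\delta)A^2$, which is positive when $C_0$ is large. ∎

### B.3. Proofs of Theorem 1 and Proposition 3

Let $z_0=C_0/\delta\geq 1$, $\mathcal C=\{z\ge z_0\}$, and $\mathcal D=\{z\le-z_0\}$.

**Proof of Theorem 1.** By Proposition 2 and Lemma 1, the first claims follow once we verify (3). By (8), there are $x=ce^{-z_0^2}\le1$ and $z_1=Cz_0$ such that
$$z(P)\le z_0\ \Rightarrow\ U(P)\le1-3x,\qquad z(P)\ge z_1\ \Rightarrow\ U(P)\ge1-x.$$
Since $\psi$ is Lipschitz, every $P$ with $|z(P)|<z_0$ satisfies
$$\langle w\psi(\theta-\varepsilon z_1),P+xF_+\rangle\ge x\,\alpha(F)-C\varepsilon z_1.$$
This is positive if $\gamma\alpha(F)\ge e^{C/\delta^2}$ with $C$ large. The population $P+xF_+$ then forms districts of strength at least $z_1$. So $\hat U(P+xF_+)\ge1-x>U(P)+x$, which is (3).

Let $u(s)=U(e_s)$. The pooled population $\nu$ solves
$$\max_{0\le\nu\le F}\ \hat U(\nu)+\langle u,F-\nu\rangle.\tag{14}$$
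The first-order condition is that $\nu=F$ on $\{\ell_P>u\}$ and $\nu=0$ on $\{\ell_P<u\}$. By (9),
$$\ell_P(s)=U(P)+\mathbb E\left[\frac{\phi(R)}{\varepsilon B}V(s)\right].$$
Given $W$, the factor $\phi(R)/(\varepsilon B)$ is the density of the pool's margin at zero. So $\ell_P(s)$ is the left side of (2). ∎

From now on, constants may also depend on $F$, $n$, and $\Lambda$. Since $\psi'$ is bounded above and away from zero on compact sets, $z(P)$ and $\gamma a_P$ have the same sign and agree up to bounded factors.

**Proof of Proposition 3.** For part 1, $z(F)\ge c\gamma\ge z_0$. Let an optimal plan put mass $\mu$ outside $\mathcal C$. Since its districts average to $F$, we have $\mu<1$. By Lemma 1, the remaining districts equal a single $P$, which satisfies $z(P)\ge z(F)$ and $|P-F|(S)\le2\mu$.

Apply (10) along the segment from $F$ to $P$, and use (8). The plan's value is at most
$$U(F)+\mu\big(C\gamma e^{-c\gamma^2}-ce^{-z_0^2}\big).$$
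The bracket is negative when $\gamma\delta$ is large, so $\mu=0$.

For part 2, making $k$ identical districts from the most favorable $k/n$ of the voters yields at least $k-Ce^{-c\gamma^2}$ expected seats. In any plan, rank the districts by $a_P$. Those ranked below the top $k$ have $a_P\le nA_{k+1}/(k+1)<0$, so each is won with probability at most $Ce^{-c\gamma^2}$.

In an optimal plan, each of the top $k$ districts is therefore lost with probability at most $Ce^{-c\gamma^2}$. By (8), they all lie in $\mathcal C$ when $\gamma\delta$ is large. By strict concavity, they are identical. ∎

### B.4. Proofs of Theorem 2 and Proposition 4

Let $\zeta(P)=\gamma a_P/\sigma(P)$ and $U_0=\Phi(\zeta)$, with $\sigma$ as in Section 4.3. Then $U_0$ satisfies (1), and $\zeta$ agrees with $z$ up to bounded factors.

**Lemma 3.** *For large $\gamma$, all $\delta\in[0,1]$, all $P$ with $|\zeta(P)|\le\ln\gamma$, and $j=0,1,2$,*
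$$|U^{(j)}(P;h)-U_0^{(j)}(P;h)|\le\gamma^{-1/2}\phi(\zeta(P))\,[h]^j,\qquad\text{where }[h]=\gamma|a_h|+\|h\|.$$

*Proof.* Let $R_0=(\gamma a_P-\delta\langle bW,P\rangle)/b_P$. Then $U_0=\mathbb E\Phi(R_0)$, and $\mathbb E\phi(R_0)=(b_P/\sigma)\phi(\zeta)\le\phi(\zeta)$. The derivatives of $U_0$ are given by (9), with $(R,\beta,\beta_2,X)$ replaced by $(R_0,b,0,X_0)$, where $X_0=a_h-\varepsilon\langle b(R_0+\delta W),h\rangle$.

Let $\Gamma$ denote a constant power of $\ln\gamma$, which may change between occurrences. On $\{N\le\ln^2\gamma\}$, Taylor's theorem and Lemma 2 give
$$|R_0|\le\Gamma,\qquad\gamma|X_0|\le\Gamma[h],\qquad|R-R_0|+|B-b_P|\le\varepsilon\Gamma,$$
$$\gamma|X-X_0|+|\langle\beta-b,h\rangle|\le\varepsilon\Gamma\|h\|.$$
So on this event the two integrands differ by at most $\varepsilon\Gamma\phi(R_0)[h]^j$.

By Lemma 2, both integrands have $L^2$ norm at most $\Gamma[h]^j$. The complementary event therefore contributes at most $\Gamma e^{-c\ln^4\gamma}[h]^j$, which is $o(\varepsilon\phi(\zeta)[h]^j)$. ∎

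**Proof of Theorem 2.** By (6), $1/b\in\mathcal K$. Testing against $1/b$ gives $\|P^b-\bar P^b\|\ge c|1/\tau(P)-1|$. Since $\tau$ ranges over a compact subset of $(0,\infty)$, this shows that $\Lambda^*<\infty$.

If $\Lambda^*=0$, then $b$ is an affine function of $a$ on $[s^*,\overline s]$. By analyticity, $\psi'$ is then an affine function of $\psi$ on $\mathbb R$. No bounded non-constant function has this property, so $\Lambda^*>0$.

*Step 1: The best pack-and-pool plan.* Let $\nu$ solve (14). Pooling the types above a cutoff slightly greater than $s^*$ shows that the value is at least $m-o(1)$. On the other hand, $\langle u,F\rangle\to F(s>0)<m$. So $\hat U(\nu)\ge c$. Write $P=\nu/\nu(S)$ and $\zeta=\zeta(P)$. Then $\zeta\ge-C$.

No subsequence can have $\ell_P\to1$ uniformly. Otherwise, the first-order condition would pool all but a vanishing mass of opponents, giving $a_P\le-c$. By (8) and (10), it follows that $\zeta\le\ln\gamma$ eventually. Thus $a_P\to0$, and Lemma 3 gives, uniformly in $s$,
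$$\ell_P(s)=U(P)+\lambda\,(a(s)+o(1)),\qquad\text{where }\lambda=\gamma\phi(\zeta)/\sigma(P).\tag{15}$$

Pass to a subsequence on which $\lambda\to\lambda_\infty\in[0,\infty]$. If $\lambda_\infty=\infty$, then $\nu\to F_+$, which contradicts $a_P\to0$. So $\lambda_\infty<\infty$, $\zeta\to\infty$, and $U(P)\to1$. The previous paragraph then excludes $\lambda_\infty=0$.

Hence $\nu$ converges to $F$ restricted to $\{1+\lambda_\infty a>0\}$. Since $a_P\to0$, the cutoff is $s^*$. Along the whole sequence, therefore,
$$P\to\bar P,\qquad\ell_P\to1+\frac{a}{|a(s^*)|}\ \text{ uniformly},\qquad\zeta^2\sim2\ln\gamma.$$
In particular, $\delta^2\zeta^2\to\Lambda$. Let $M=\phi(\zeta)/\zeta$, so that $1-U(P)\sim M$.

*Step 2: The gain from a deviation.* For a district $P'$, let
$$y=\zeta\,(\zeta(P')-\zeta),\qquad\tau=\tau(P'),\qquad D=\|(P')^b-\bar P^b\|.$$
Let $\rho$ be the correlation between $\langle b(Z+\delta W),P\rangle$ and $\langle b(Z+\delta W),P'\rangle$. Then $1-\rho=\delta^2(D^2/2+o(1))$, and
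$$U_0'(P;P'-P)=\phi(\zeta)\frac{\sigma(P')}{\sigma(P)}\big(\zeta(P')-\rho\zeta\big).$$
By Lemma 3, uniformly in $P'$,
$$\frac{\langle\ell_P,P'\rangle-1}{M}=-1+\tau\left(y+\frac{\Lambda D^2}{2}\right)+o(1+|y|).\tag{16}$$
For bounded $y$, Lemma 3 also gives $1-U(P')=M(e^{-y}+o(1))$. Thus
$$\frac{\langle\ell_P,P'\rangle-U(P')}{M}=e^{-y}-1+\tau\left(y+\frac{\Lambda D^2}2\right)+o(1).\tag{17}$$
The leading expression is uniquely minimized at $y=-\ln\tau$, where it equals
$$\tau\left[\frac{\Lambda D^2}{2}-\left(\ln\tau-1+\frac1\tau\right)\right].\tag{18}$$

*Step 3: The case $\Lambda<\Lambda^*$.* Choose $P'\in\Delta[s^*,\overline s]$ with $a_{P'}=0$ that makes (18) negative. Both $\tau$ and $D$ are weakly continuous. So we may assume that $P'$ has a bounded density and is supported in $[s^*+\eta,\overline s]\setminus(-\eta,\eta)$ for some $\eta>0$. By Step 1, $\nu=F$ on this set eventually.

Mix into $P'$ a vanishing amount of $F$ restricted to $[\eta,\overline s]$, chosen so that $y\to-\ln\tau$. By (17), $U(P')>\langle\ell_P,P'\rangle$ eventually. Since $P'\le C\nu$, a small mass of districts $P'$ can be removed from the pool, and doing so is profitable. The best pack-and-pool plan is therefore not optimal.

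*Step 4: The case $\Lambda>\Lambda^*$, distant deviations.* Let $p=\max\{\ell_P,u\}$. By the first-order condition, $\langle p,F\rangle$ is the value of (14), and $\langle p,P\rangle=U(P)$.

We show that, eventually, every maximizer $P'$ of $U(P')-\langle p,P'\rangle$ over $\Delta S$ is either $P$ or a segregated district in $\mathcal D$. The maximum is then zero, so no plan earns more than $\langle p,F\rangle$. Every optimal plan must use only these maximizers, and it is determined by the mass of supporters, as in Lemma 1.

By Proposition 2, a maximizer in $\mathcal D$ is segregated. Suppose that, along a subsequence, there are maximizers $P'\ne P$ outside $\mathcal D$. They satisfy
$$U(P')\ge\langle p,P'\rangle\ge\langle\ell_P,P'\rangle.\tag{19}$$
Since $z_0\le C\zeta$, we have $y\ge-C\zeta^2$. From (16) and (19), $y\le C$ and
$$1-U(P')\le CM(1+|y|)\to0.$$
In particular, $\zeta(P')>0$. If $y\le0$, Lemma 3 and monotonicity of the Mills ratio give $1-U(P')\ge cMe^{|y|/2}$. Hence $y$ is bounded.

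Now (17) and (19) imply $\langle p-\ell_P,P'\rangle\to0$. Below $s^*$, the limit of $\ell_P$ is negative, while $p\ge0$. So any weak limit of $P'$ lies in $\Delta[s^*,\overline s]$ and has zero baseline margin. Since $\Lambda>\Lambda^*$, (17)–(19) force $P'\to\bar P$ and $y\to0$.

It follows from (15), applied to $P'$, that $\ell_{P'}$ has the same limit as $\ell_P$. On the support of $P'$, the first-order condition gives $\ell_{P'}-p=U(P')-\langle p,P'\rangle\ge0$. So $\ell_{P'}\ge0$ there. Likewise, $\ell_P\ge0$ on the support of $P$. Both districts are therefore supported in $[s^*-o(1),\overline s]$.

*Step 5: The case $\Lambda>\Lambda^*$, nearby deviations.* Let $h=(P'-P)/\|P'-P\|$. By (19) and Taylor's theorem, $U''(P_1;h)\ge0$ at some $P_1$ between $P$ and $P'$. Here $P_1\to\bar P$ and $\zeta_1=\zeta(P_1)\sim\zeta$. Define
$$T(h)=\frac{b_h}{b_{\bar P}},\qquad d(h)=\left\|\frac{bh}{b_{\bar P}}-T(h)\bar P^b\right\|.$$
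Both are bounded. Testing against $1/b$ gives $|T|\le Cd$. Hence $1=\|h\|\le C\|bh\|\le Cd$.

At $P_1$, we have $\dot\sigma/\sigma=T+o(1)$ and $\ddot\sigma/\sigma=\delta^2(d^2+o(1))$. Let $v=\zeta_1\dot\zeta$. Then
$$\gamma|a_h|=|\sigma\dot\zeta+\zeta_1\dot\sigma|\le C\zeta(1+|v|).$$
By (1) and Lemma 3,
$$0\ge-\frac{\zeta_1U''(P_1;h)}{\phi(\zeta_1)}=(v+T)^2+\Lambda d^2-T^2+o(1+v^2).\tag{20}$$
So $v$ is bounded, and $a_h\to0$.

Let $H(s)=h([\underline s,s])$, so that $\langle f,h\rangle=-\int f'H$. Because $\mathcal K=H^1$, the norms $\|h\|$ and $\|H\|_{L^2}$ are equivalent on measures of mass zero. Thus $T$ extends to a continuous linear functional of $H\in L^2$, and $d$ extends to a continuous seminorm. Along a subsequence, $H$ converges weakly to some $H_\infty$ that vanishes below $s^*$ and satisfies $\int a'H_\infty=0$.

This $H_\infty$ is an $L^2$ limit of functions $\tilde H\in C_c^\infty(s^*,\overline s)$ with $\int a'\tilde H=0$. For each of them, inserting $\bar P+x\,d\tilde H$ into the definition of $\Lambda^*$ and letting $x\to0$ gives $T^2\le\Lambda^*d^2$. The same inequality therefore holds at $H_\infty$.

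Since $T$ is weakly continuous and $d$ is weakly lower semicontinuous,
$$\liminf\,(\Lambda d^2-T^2)\ge(\Lambda-\Lambda^*)\liminf d^2>0.$$
This contradicts (20). ∎

**Proof of Proposition 4.** Let $\omega=\sqrt{2\ln\gamma}/\gamma$, $A=|a(s^*)|$, and $p_0=\max\{1+a/A,0\}$. Since $\langle p_0,F\rangle=m$, a plan's shortfall from $m$ is $\int g\,d\mathcal H$, where $g(P)=\langle p_0,P\rangle-U(P)$.

If $a_P\le-A/2$, then $g(P)\ge-Ce^{-c\gamma^2}$. Otherwise, uniformly in $P$,
$$g(P)\ge\frac{a_P}{A}+1-U(P)\ge(1-o(1))\frac{\omega\,\sigma(P)}{A}.\tag{21}$$
To check the last inequality, fix $\eta\in(0,1)$ and consider three ranges.

* If $\zeta(P)\ge(1-\eta)\sqrt{2\ln\gamma}$, then $a_P\ge(1-\eta)\omega\sigma(P)$.
* If $\zeta(P)<-\ln\gamma$, the middle expression is at least $1/2-o(1)$.
* In between, Lemma 3 gives $1-U(P)\ge\gamma^{-(1-\eta)^2-o(1)}$, which dominates both $|a_P|$ and $\omega$.

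Now pool the types above a cutoff chosen so that $\zeta=\sqrt{2\ln\gamma}$, and segregate the rest. The cutoff is $s^*+O(\omega)$. The pool has $g=(1+o(1))\omega\sigma(\bar P)/A$, and the segregated types contribute at most $O(\omega^2)$. This plan attains the stated value.

Conversely, take plans whose values tend to $m$, and let $\mathcal H_\infty$ be a weak limit along a subsequence. By (8), $\mathcal H_\infty(a_P\ge-\eta)\ge m$ for every $\eta>0$. So $\mathcal H_\infty$ is optimal without aggregate uncertainty. By Section 3.1, its districts with $a_P>-A/2$ have mass $m$ and average $\bar P$. Hence
$$\liminf\int_{a_P>-A/2}\sigma\,d\mathcal H\ \ge\ \int_{a_P>-A/2}\sigma\,d\mathcal H_\infty\ \ge\ m\,\sigma(\bar P).\tag{22}$$
With (21), this proves the expansion.

Finally, $\sigma$ is an inner-product norm on signed measures, so it is strictly convex on $\Delta S$. The districts with at most two types form a closed set that excludes $\bar P$. For any limit of plans using only such districts, the last inequality in (22) is strict. So no sequence of these plans comes within $o(\omega)$ of the optimum. ∎
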